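\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA*}{Theorem~A}
\newtheorem*{theoremB*}{Theorem~B}
\newtheorem*{theoremC*}{Theorem~C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\def\R{{\mathbb R}}
\def\Prob{{\mathbb P}}
\def\Exp{{\mathbb E}}
\def\conv{{\rm conv}}
\def\vol{{\rm vol}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1.}}

\title{An elementary proof of the cotype bound for Gaussian polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_{N,n}$ be the symmetric convex hull of $N$ independent standard
Gaussian vectors in $\R^n$. Huang and Tikhomirov proved that, when $N/n$
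stays in a compact subset of $(1,\infty)$, the norm with unit ball $P_{N,n}$
has finite cotype with high probability, with parameters independent of $n$.
We give a short self-contained proof, which yields cotype $2$ with constant
$105\,(N/n)^{3/2}$ and probability at least $1-e^{-n}$.
It consists of one union bound, over the vertices of a section of the
cross-polytope, and one fourth moment computation.
In a separate section we extend the argument to all $N\geq n$,
with a universal cotype $2$ constant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Fix integers $N\geq n\geq1$ and independent standard Gaussian vectors
$X_1,\dots,X_N$ in $\R^n$. The polytope
$$
P_{N,n}:=\conv\{\pm X_1,\dots,\pm X_N\}
$$
is almost surely the unit ball of a norm, denoted by $\|\cdot\|_{P_{N,n}}$.
A normed space has {\it cotype $q$ with constant $C$} if all finite
sequences $y_1,\dots,y_k$ of its elements satisfy
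$$
\Big(\sum_{i=1}^k\|y_i\|^q\Big)^{1/q}
\leq C\,\Big(\Exp_\sigma\,\Big\|\sum_{i=1}^k\sigma_iy_i\Big\|^q\Big)^{1/q},
$$
where $\sigma$ is uniform on $\{-1,1\}^k$.
The {\it Banach--Mazur distance} $d_{BM}$ between two normed spaces is the
infimum of $\|T\|\,\|T^{-1}\|$ over the isomorphisms $T$ between them.

Suppose that $1<K\leq N/n\leq K'$. Huang and Tikhomirov
\cite[Theorems~A and~B]{HT} proved that the following two statements hold
with probability at least $1-C(K,K')/n$.
First, $(\R^n,\|\cdot\|_{P_{N,n}})$ has cotype $q<\infty$ with constant $C_q$,
where $q$ and $C_q$ depend only on $K,K'$.
Second, for every $k\leq n$, all its $k$--dimensional subspaces are at distance
at least $c(K,K')\,k^\alpha$ from $\ell_\infty^k$, where $\alpha>0$ is universal.
The purpose of this note is to prove both statements from first principles,
in the following form.

\begin{theoremA*}[Cotype]
Let $N\geq n\geq 1$. With probability at least $1-e^{-n}$, the space
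$(\R^n,\|\cdot\|_{P_{N,n}})$ has cotype $2$ with constant $105\,(N/n)^{3/2}$.
\end{theoremA*}

\begin{theoremB*}[Sections]
Let $N\geq n\geq 1$. With probability at least $1-e^{-n}$, every subspace $E$ of
$(\R^n,\|\cdot\|_{P_{N,n}})$, of any dimension $1\leq k\leq n$, satisfies
$$
d_{BM}(E,\ell_\infty^k)\geq \frac1{105}\Big(\frac nN\Big)^{3/2}\sqrt k.
$$
\end{theoremB*}

\begin{remark*}
Since $e^{-n}\leq 1/n$, these theorems contain the two statements from
\cite{HT}, with $q=2$, $\alpha=1/2$ and no dependence on $K$.
Both exponents are optimal: cotype is never below $2$, and by Dvoretzky's
theorem there are subspaces with $d_{BM}(E,\ell_\infty^k)\leq2\sqrt k$
once $n$ is large in terms of $k$.
\end{remark*}

\subsection{Quotients of $L_1$}
Let $A$ be the matrix whose columns are $X_1,\dots,X_N$, so that our space is
the quotient $\ell_1^N/\ker A$. The proof in \cite{HT} excludes copies of
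$\ell_\infty^k$ by means of singular value estimates, nets on Grassmannians
and a multiscale analysis of coefficients. It then obtains cotype from the
Maurey--Pisier theorem \cite{MP76}.

There is a second route, not mentioned in \cite{HT}, through the theory of
quotients of $L_1$ begun by Kislyakov \cite{Kis76} and Pisier \cite{Pis78}.
By Kashin's theorem \cite{Kas77,Sza78,GG84}, $\ker A$ is with high probability
a uniformly Euclidean subspace of $\ell_1^N$ when $N/n$ is bounded.
Pisier showed that Rademacher series can be lifted from a quotient $Z/Y$ to $Z$
whenever $Y$ does not contain the spaces $\ell_1^m$ uniformly; see \cite{Pis78}
for $Z=L_1$ and \cite{Pis82b} for general $Z$.
Finally, $L_1$ has cotype $2$ \cite{Orl33}.
Together these three results give Theorem~A, apart from its explicit bounds,
so cotype $2$ for bounded $N/n$ should be credited to the classical theory.
A recent application of lifting to other quotients of $L_1$ is \cite{DKOS}.

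Our proof shortens this second route and invokes none of the three results.
The required case of Kashin's theorem is reduced to a count of vertices,
with no nets, concentration of measure or operator norm estimates.
The separate lifting step disappears: we run the classical proof that
$\ell_1$ has cotype $2$ directly in the quotient, where it needs one
additional estimate, namely \eqref{eq:kerneluse} below.

\subsection{Outline of the argument}
The probabilistic step (Lemma~\ref{lem:kernel}) compares the $\ell_1$ and
$\ell_2$ norms on $\ker A$. Their extreme ratio is attained at a vector with at
most $n+1$ non-zero coordinates. Up to scaling there are at most
$\binom N{n+1}$ such vectors, and each is uniformly distributed on a sphere.
A union bound and a comparison of the volumes of $B_1^{n+1}$ and $B_2^{n+1}$
finish this step. The use of this volume ratio for Kashin's theorem is due to
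Szarek \cite{Sza78}.

In the deterministic step (Proposition~\ref{prop:cotype}) we take a shortest
$\ell_1$--representation $F(\sigma)$ of $\sum_i\sigma_iy_i$. As in \cite{HT},
we subtract a representation which is linear in $\sigma$, and obtain an element
of $\ker A$. In \cite{HT} the linear representation is built from shortest
representations of the individual $y_i$. We use the averages
$\Exp_\sigma\,\sigma_iF(\sigma)$ instead.
Littlewood's fourth moment argument \cite{Lit30} then applies to each
coordinate of $F$, and bounds the quantity of interest in terms of its own
square root. Extrapolation of this kind is a familiar tool in the study of
quotients of $L_1$; see, for example, \cite{Pis92}.

\subsection{The open problems of Huang and Tikhomirov}
Theorems~A and~B are proved in full in Sections~\ref{sec:prelim}
and~\ref{sec:main}. Section~\ref{sec:allN} is a supplement. It adapts the
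argument to unbounded $N/n$, where $\ker A$ is no longer uniformly Euclidean.

\begin{theoremC*}[Any number of vertices]
There is a universal constant $C$ such that for all $N\geq n\geq1$,
with probability at least $1-3e^{-n/8}$, the space
$(\R^n,\|\cdot\|_{P_{N,n}})$ has cotype $2$ with constant $C$.
\end{theoremC*}

This answers the three problems in \cite[Section~1.4]{HT}. They ask for a cotype
bound valid for all $N\geq n$, for cotype $2+\varepsilon$, and for a cotype bound
for the orthogonal projection of $B_1^N$ onto a uniformly random
$n$--dimensional subspace. For the last one, note that $(\ker A)^\perp$ is
such a subspace, and that $A$ maps the projection of $B_1^N$ onto it
isomorphically onto $P_{N,n}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and definitions}
We write $[N]=\{1,\dots,N\}$, $\|\cdot\|_p$ for the $\ell_p$--norm of a vector,
and $B_p^d$ for the unit ball of $\ell_p^d$. For a real function $f$ on
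$\{-1,1\}^k$ we put $\|f\|_{L_p}:=(\Exp_\sigma|f(\sigma)|^p)^{1/p}$.

Almost surely, any $n$ columns of the $n\times N$ matrix $A=(X_1,\dots,X_N)$
are linearly independent, and we assume this throughout.
Since $P_{N,n}=A(B_1^N)$,
\begin{equation}\label{eq:quotient}
\|y\|_{P_{N,n}}=\min\{\|x\|_1:\;Ax=y\},\qquad y\in\R^n.
\end{equation}

\begin{definition}[Linear part]
The linear part of a scalar or vector valued function $f$ on $\{-1,1\}^k$ is
the function $\sigma\mapsto\sum_{i=1}^k\sigma_ia_i$, where
$a_i:=\Exp_\sigma\,\sigma_if(\sigma)$.
\end{definition}

\subsection{Random sign combinations}
For linear $f$, the next lemma and its proof reduce to Littlewood's proof of
Khintchine's inequality.

\begin{lemma}\label{lem:linear}
If $g$ is the linear part of $f:\{-1,1\}^k\to\R$, then
$$
\|g\|_{L_2}^2\leq\sqrt3\,\|f\|_{L_1}\|f\|_{L_2}.
$$
\end{lemma}
\begin{proof}
With $g=\sum_i\sigma_ia_i$, we have $\Exp fg=\sum_ia_i^2=\|g\|_{L_2}^2$ and
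$\Exp g^4=3(\sum_ia_i^2)^2-2\sum_ia_i^4\leq3\|g\|_{L_2}^4$.
Two applications of the Cauchy--Schwarz inequality give
\[
\|g\|_{L_2}^4=(\Exp fg)^2\leq\Exp|f|\cdot\Exp\big(|f|g^2\big)
\leq\|f\|_{L_1}\,\|f\|_{L_2}\,\sqrt3\,\|g\|_{L_2}^2.\qedhere
\]
\end{proof}

\section{Polytopes $P_{N,n}$}\label{sec:main}

\subsection{Structure of the kernel of $A$}

\begin{lemma}[A Kashin-type estimate]\label{lem:kernel}
With probability at least $1-e^{-n}$,
$$
\sqrt N\,\|h\|_2\leq e^3\,(N/n)^{3/2}\,\|h\|_1\qquad\text{for all }h\in\ker A.
$$
\end{lemma}
\begin{proof}
If $N=n$, the kernel is trivial. Let $N\geq d:=n+1$, and put $r:=d^{3/2}/(e^3N)$.

For each $I\subset[N]$ of size $d$, the vectors of $\ker A$ supported in $I$ form
a line, spanned by a Euclidean unit vector $\theta_I$. This line is the kernel of
an $n\times d$ Gaussian matrix, so by rotational invariance it is uniformly
distributed in $\R^I$. Hence $\Prob\{\|\theta_I\|_1\leq r\}$ is the fraction of the
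volume of $B_2^d$ on which $\|x\|_1\leq r\|x\|_2$. That part of $B_2^d$ lies in
$rB_1^d$, while $B_2^d$ contains a cube of side $2/\sqrt d$. Therefore
$$
\Prob\{\|\theta_I\|_1\leq r\}\leq\frac{\vol(rB_1^d)}{\vol(B_2^d)}
\leq\frac{(2r)^d/d!}{(2/\sqrt d)^d}\leq\Big(\frac{er}{\sqrt d}\Big)^d.
$$
There are $\binom Nd\leq(eN/d)^d$ sets $I$. By the choice of $r$, with
probability at least $1-e^{-d}$ we have $\|\theta_I\|_1>r$ for all of them.
Assume that this is the case.

Let $h$ maximize $\|\cdot\|_2$ on $B_1^N\cap\ker A$. Suppose that $h$ has more than
$d$ non-zero coordinates. Then some $v\neq0$ supported on these coordinates
solves the $d$ linear equations
$$
Av=0,\qquad\sum_j{\rm sign}(h_j)\,v_j=0.
$$
For small $t>0$, both vectors $h\pm tv$ lie in $\ker A$ and have the same
$\ell_1$--norm as $h$. By the parallelogram identity one of them has a larger
Euclidean norm, a contradiction. So $h$ is a multiple of some $\theta_I$, and
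$\|h\|_2\leq1/r\leq e^3Nn^{-3/2}$. The lemma follows by homogeneity.
\end{proof}

\subsection{From the kernel to cotype}

\begin{proposition}\label{prop:cotype}
Fix a realization of $A$ and a number $D\geq1$ such that
$\sqrt N\,\|h\|_2\leq D\|h\|_1$ for all $h\in\ker A$.
Then $(\R^n,\|\cdot\|_{P_{N,n}})$ has cotype $2$ with constant $3\sqrt3\,D$.
\end{proposition}
\begin{proof}
Let $y_1,\dots,y_k\in\R^n$. All expectations below are over $\sigma$.
Using \eqref{eq:quotient}, choose for each $\sigma$ a vector $F(\sigma)\in\R^N$ with
$$
AF(\sigma)=\sum_i\sigma_iy_i,\qquad
\|F(\sigma)\|_1=\Big\|\sum_i\sigma_iy_i\Big\|_{P_{N,n}}.
$$
Let $G(\sigma)=\sum_i\sigma_ib_i$ be the linear part of $F$.
Then $Ab_i=\Exp\,\sigma_iAF(\sigma)=y_i$, so $H:=F-G$ takes values in $\ker A$.
Denote the coordinates of these functions by $F_j,G_j,H_j$, $j\in[N]$, and set
$$
M:=\big(\Exp\|F\|_1^2\big)^{1/2},\qquad
W:=\sum_j\|G_j\|_{L_2}=\sum_j\Big(\sum_i(b_i)_j^2\Big)^{1/2}.
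$$
By \eqref{eq:quotient} and the triangle inequality in $\ell_2^k$,
\begin{equation}\label{eq:minkowski}
\Big(\sum_i\|y_i\|_{P_{N,n}}^2\Big)^{1/2}
\leq\Big(\sum_i\|b_i\|_1^2\Big)^{1/2}\leq W.
\end{equation}
It thus suffices to prove $W\leq3\sqrt3\,DM$, and we may assume $W>M$.

The triangle inequality in $L_2$ gives $(\Exp\|G\|_1^2)^{1/2}\leq W$.
By the Cauchy--Schwarz inequality and the hypothesis on $\ker A$,
\begin{equation}\label{eq:kerneluse}
\sum_j\|H_j\|_{L_2}\leq\big(N\,\Exp\|H\|_2^2\big)^{1/2}
\leq D\,\big(\Exp\|H\|_1^2\big)^{1/2}\leq D(M+W)\leq2DW.
\end{equation}
Hence $\sum_j\|F_j\|_{L_2}\leq W+2DW\leq3DW$. Also
$\sum_j\|F_j\|_{L_1}=\Exp\|F\|_1\leq M$.
Since $G_j$ is the linear part of $F_j$, Lemma~\ref{lem:linear} and the
Cauchy--Schwarz inequality yield
$$
W^2\leq\sqrt3\,\Big(\sum_j\|F_j\|_{L_1}^{1/2}\|F_j\|_{L_2}^{1/2}\Big)^2
\leq\sqrt3\,\Big(\sum_j\|F_j\|_{L_1}\Big)\Big(\sum_j\|F_j\|_{L_2}\Big)
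\leq3\sqrt3\,DMW.
$$
Dividing by $W$ completes the proof.
\end{proof}

\subsection{Theorems~A and~B}
Theorem~A follows from Lemma~\ref{lem:kernel} and Proposition~\ref{prop:cotype},
because $3\sqrt3\,e^3<105$.

For Theorem~B, work on the same event, and let $T:\ell_\infty^k\to E$ be any
isomorphism. The vectors $y_i:=Te_i$ have norm at least $1/\|T^{-1}\|$, and all
sums $\sum_i\sigma_iy_i=T\sigma$ have norm at most $\|T\|$. The cotype $2$
inequality gives $\sqrt k/\|T^{-1}\|\leq105\,(N/n)^{3/2}\,\|T\|$, as required.
\qed

\section{Proof of Theorem~C}\label{sec:allN}

Put $L:=N/n$ and $\lambda:=\log L$. In view of Theorem~A, we assume throughout
this section that $L$ exceeds a sufficiently large universal constant.

\subsection{Two standard estimates}
Both lemmas in this subsection are known, and are proved here for completeness.
The first goes back to Gluskin \cite{Glu88}. We use a union bound over
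potential facets, a device employed, for example, in \cite{KK09}.

\begin{lemma}[In-radius]\label{lem:inradius}
With probability at least $1-e^{-n}$, we have
$\|y\|_{P_{N,n}}^2\leq\|y\|_2^2/\lambda$ for all $y\in\R^n$.
\end{lemma}
\begin{proof}
If the conclusion fails, the hyperplane of some facet of $P_{N,n}$ is at distance
less than $\sqrt\lambda$ from the origin. By symmetry, its unit normal $\theta$
satisfies $|\langle X_j,\theta\rangle|<\sqrt\lambda$ for all $j$.
This hyperplane is the affine hull of points $\varepsilon_jX_j$, $j\in I$,
for some $I\subset[N]$ of size $n$ and some signs $\varepsilon_j$.
For fixed $I$ and fixed signs, the normal to this affine hull is independent of
$(X_j)_{j\notin I}$. So the probability of failure is at most
$$
2^n\binom Nn(1-p)^{N-n}\leq\big(2eL\,e^{-p(L-1)}\big)^n,
$$
where $p$ is the probability that a standard Gaussian variable exceeds
$\sqrt\lambda$ in absolute value. Since $p=L^{-1/2+o(1)}$ as $L\to\infty$,
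the bound is at most $e^{-n}$ for large $L$.
\end{proof}

The second lemma contains the Garnaev--Gluskin estimate \cite{GG84}.
Its proof combines concentration on a finite set, as in \cite{BDDW},
with Maurey's empirical method \cite{Pis81}.

\begin{lemma}\label{lem:rip}
Let $C_0:=512$. With probability at least $1-2e^{-n/8}$,
\begin{align}
\|Ax\|_2^2&\leq4n\|x\|_2^2+C_0\lambda\|x\|_1^2&&\text{for all }x\in\R^N,\label{eq:upper}\\
n\|x\|_2^2&\leq C_0\lambda\|x\|_1^2&&\text{for all }x\in\ker A.\label{eq:lower}
\end{align}
\end{lemma}
\begin{proof}
Suppose first that $n<16\lambda$. Then \eqref{eq:lower} is trivial.
Since $\Exp\exp(\|X_j\|_2^2/4)=2^{n/2}$, we have
$\max_j\|X_j\|_2^2\leq4\lambda+12n\leq196\lambda$ outside an event of probability
at most $N2^{n/2}e^{-\lambda-3n}\leq e^{-n}$. This gives \eqref{eq:upper}.

Now let $n\geq16\lambda$ and $m:=\lfloor n/(16\lambda)\rfloor$, so that
$n/m\leq32\lambda$. Let $\Lambda$ be the set of averages of $m$ vectors taken
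from $\{\pm e_1,\dots,\pm e_N\}$, with repetitions allowed. Since $L$ is large,
$$
|\Lambda|\leq\binom{2N+m-1}{m}\leq\Big(\frac{3eN}m\Big)^m
\leq(96eL\lambda)^m\leq L^{2m}\leq e^{n/8}.
$$
For fixed $z\neq0$, the ratio $\|Az\|_2^2/\|z\|_2^2$ has the $\chi^2_n$
distribution. By Chernoff's bound it lies outside $[n/4,4n]$ with probability at
most $2e^{-n/4}$. So with probability at least $1-2e^{-n/8}$,
$$
\tfrac n4\|z\|_2^2\leq\|Az\|_2^2\leq4n\|z\|_2^2\qquad\text{for all }z\in\Lambda.
$$
Fix such an $A$. As $e_j\in\Lambda$, we have $\|X_j\|_2^2\leq4n$ for all $j$.

Given $x$ with $\|x\|_1=1$, let $Z\in\Lambda$ be the average of $m$ independent
vectors, each equal to ${\rm sign}(x_j)e_j$ with probability $|x_j|$.
Then $\Exp Z=x$, and
$$
\|Ax\|_2^2\leq\Exp\|AZ\|_2^2\leq4n\,\Exp\|Z\|_2^2\leq4n\big(\|x\|_2^2+1/m\big).
$$
If in addition $Ax=0$, then $AZ$ is an average of independent centered vectors, so
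$$
n\|x\|_2^2\leq n\,\Exp\|Z\|_2^2\leq4\,\Exp\|AZ\|_2^2
=\frac4m\sum_j|x_j|\,\|X_j\|_2^2\leq\frac{16n}m.
$$
Both claims now follow from $n/m\leq32\lambda$.
\end{proof}

\subsection{Completion of the proof}
Fix $A$ satisfying the conclusions of Lemmas~\ref{lem:inradius} and~\ref{lem:rip}.
This event has probability at least $1-3e^{-n/8}$. Given $y_1,\dots,y_k\in\R^n$,
define $F$, $G$, $H$, $b_i$ and $M$ as in the proof of
Proposition~\ref{prop:cotype}.

\step{A substitute for \eqref{eq:kerneluse}}
We use convolution with a Riesz product, a standard tool from Pisier's work on
the Rademacher projection (see \cite{Pis82a}).
Let $\xi_1,\dots,\xi_k$ be independent signs with mean $1/2$, and put
$$
U(\sigma):=F(\sigma)-2\,\Exp_\xi\,F(\xi_1\sigma_1,\dots,\xi_k\sigma_k).
$$
Since $AF$ is linear in $\sigma$, we have $AU=0$. By the triangle inequality,
$\Exp\|U\|_1^2\leq9M^2$.
Expand $F$ in the orthonormal basis of monomials $\prod_{i\in S}\sigma_i$,
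$S\subset[k]$. Passing from $F$ to $H$ deletes the terms with $|S|=1$.
Passing from $F$ to $U$ multiplies each term by $1-2^{1-|S|}$, which has absolute
value at least $1/2$ when $|S|\neq1$. Parseval's identity and \eqref{eq:lower} give
\begin{equation}\label{eq:H}
n\,\Exp\|H\|_2^2\leq4n\,\Exp\|U\|_2^2\leq36\,C_0\lambda M^2.
\end{equation}

\step{Splitting the coordinates}
Let $J:=\{j\in[N]:\;\|F_j\|_{L_2}\leq2\|G_j\|_{L_2}\}$. For $x\in\R^N$ write
$x=x'+x''$, with $x'$ supported in $J$ and $x''$ in its complement.
Thus $y_i=Ab_i'+Ab_i''$.

For $j\in J$, Lemma~\ref{lem:linear} gives $\|G_j\|_{L_2}\leq2\sqrt3\,\|F_j\|_{L_1}$.
As in \eqref{eq:minkowski},
$$
\Big(\sum_i\|Ab_i'\|_{P_{N,n}}^2\Big)^{1/2}
\leq\sum_{j\in J}\|G_j\|_{L_2}\leq2\sqrt3\,M.
$$
For $j\notin J$, we have
$\|H_j\|_{L_2}\geq\|F_j\|_{L_2}-\|G_j\|_{L_2}\geq\frac12\|F_j\|_{L_2}$.
Hence $\Exp\|F''\|_2^2\leq4\,\Exp\|H\|_2^2$.
Note that $Ab_i''=\Exp\,\sigma_iAF''(\sigma)$. Applying in turn
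Lemma~\ref{lem:inradius}, Bessel's inequality, \eqref{eq:upper} and \eqref{eq:H},
we obtain
$$
\sum_i\|Ab_i''\|_{P_{N,n}}^2\leq\frac1\lambda\sum_i\|Ab_i''\|_2^2
\leq\frac1\lambda\,\Exp\|AF''\|_2^2
\leq\frac{16n}\lambda\,\Exp\|H\|_2^2+C_0M^2\leq577\,C_0M^2.
$$
Adding the two contributions,
$\big(\sum_i\|y_i\|_{P_{N,n}}^2\big)^{1/2}\leq\big(2\sqrt3+\sqrt{577\,C_0}\big)M$.
This proves Theorem~C.
\qed

\begin{thebibliography}{99}

\bibitem{BDDW}
R. Baraniuk, M. Davenport, R. DeVore and M. Wakin, A simple proof of the restricted isometry property for random matrices, Constr. Approx. {\bf 28} (2008), 253--263.

\bibitem{DKOS}
S. Dilworth, D. Kutzarova, M. Ostrovskii and T. Speckhofer, Quotients of $L_1$ by subsequences of the Haar system have cotype 2, arXiv:2609.31542.

\bibitem{GG84}
A.~Yu. Garnaev and E.~D. Gluskin, The widths of a Euclidean ball, Dokl. Akad. Nauk SSSR {\bf 277} (1984), 1048--1052.

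\bibitem{Glu88}
E.~D. Gluskin, Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces, Mat. Sb. {\bf 136} (1988), 85--96.

\bibitem{HT}
H. Huang and K. Tikhomirov, Cotype of random polytopes, arXiv:2603.04749.

\bibitem{Kas77}
B.~S. Kashin, Diameters of some finite-dimensional sets and classes of smooth functions, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 41} (1977), 334--351.

\bibitem{Kis76}
S.~V. Kislyakov, On spaces with ``small'' annihilators, Zap. Nauchn. Sem. LOMI {\bf 65} (1976), 192--195.

\bibitem{KK09}
B. Klartag and G. Kozma, On the hyperplane conjecture for random convex sets, Israel J. Math. {\bf 170} (2009), 253--268.

\bibitem{Lit30}
J.~E. Littlewood, On bounded bilinear forms in an infinite number of variables, Quart. J. Math. {\bf 1} (1930), 164--174.

\bibitem{MP76}
B. Maurey and G. Pisier, S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach, Studia Math. {\bf 58} (1976), 45--90.

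\bibitem{Orl33}
W. Orlicz, \"Uber unbedingte Konvergenz in Funktionenr\"aumen (I), Studia Math. {\bf 4} (1933), 33--37.

\bibitem{Pis78}
G. Pisier, Une nouvelle classe d'espaces de Banach v\'erifiant le th\'eor\`eme de Grothendieck, Ann. Inst. Fourier {\bf 28} (1978), no.~1, 69--90.

\bibitem{Pis81}
G. Pisier, Remarques sur un r\'esultat non publi\'e de B. Maurey, S\'eminaire d'Analyse Fonctionnelle 1980--1981, Exp. V, \'Ecole Polytechnique, Palaiseau.

\bibitem{Pis82a}
G. Pisier, Holomorphic semigroups and the geometry of Banach spaces, Ann. of Math. (2) {\bf 115} (1982), 375--392.

\bibitem{Pis82b}
G. Pisier, Quotients of Banach spaces of cotype $q$, Proc. Amer. Math. Soc. {\bf 85} (1982), 32--36.

\bibitem{Pis92}
G. Pisier, A simple proof of a theorem of Jean Bourgain, Michigan Math. J. {\bf 39} (1992), 475--484.

\bibitem{Sza78}
S.~J. Szarek, On Kashin's almost Euclidean orthogonal decomposition of $\ell^1_n$, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. {\bf 26} (1978), 691--694.

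\end{thebibliography}
\end{document}
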